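\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ptp}{\mathbin{\widehat\otimes}}
\newcommand{\OM}[1]{{}_{#1}OMOD}

\begin{document}
\title[Equivalences of categories of operator modules]
{A Morita theorem for operator algebras with no hypotheses on the functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all equivalences between the categories of operator modules over two self-induced operator algebras. The functors are not assumed to be linear, continuous or completely contractive, and the algebras need not have approximate identities. If the morphisms are the complete contractions, then up to complex conjugation every equivalence is the Haagerup tensor product with a strong Morita equivalence bimodule, with one exception: passage to the opposite operator space, for algebras Morita equivalent to the scalars. If the morphisms are the completely bounded maps there is a parallel classification, and the categories are linearly equivalent exactly when the algebras are completely boundedly Morita equivalent.
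\end{abstract}
\maketitle

\section{Background, notation and statement of the theorems}

Morita's theorem \cite{Mo} says that every equivalence between the module categories of two rings is the tensor product with an invertible bimodule. Nothing is assumed about the functor. Rieffel's strong Morita equivalence of C$^*$-algebras \cite{Ri} was extended by Blecher, Muhly and Paulsen \cite{BMP} to operator algebras with a contractive approximate identity (c.a.i.). Blecher then proved the analogue of Morita's theorem, first for C$^*$-algebras \cite{B1} and then for operator algebras with c.a.i.\ \cite{B2}. His theorem concerns equivalences which, together with their inverses, are linear and completely contractive on spaces of morphisms. The later versions for dual operator algebras \cite{Ka,BK} and for $\Delta$-equivalence \cite{EP} keep hypotheses of this kind.

Here we remove all the hypotheses on the functors from the theorem of \cite{B2}. We also replace the c.a.i.\ by the condition $\A\otimes_{h\A}\A\cong\A$, which is needed for $\A$ to be Morita equivalent to itself in the sense of Definition \ref{def}. Self-induced algebras and their modules come from Gr{\o}nb{\ae}k's work on Banach algebras \cite{Gr}; see also Meyer \cite{Me}.

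Operator spaces are complete, and \cite{BLM} is our reference for them. An operator algebra is a closed subalgebra of some $B(H)$. A \emph{module} over $\A$ is an operator space $V$ with a left action which is completely bounded on $\A\otimes_hV$. We call $V$ \emph{induced} if the multiplication map
$$\mu_V:\A\otimes_{h\A}V\to V$$
is a complete isomorphism, and \emph{isometrically induced} if $\mu_V$ is a surjective complete isometry. The algebra is \emph{boundedly self-induced} if it is induced over itself, and \emph{self-induced} if it is isometrically induced over itself. We consider two categories:
\begin{itemize}
\item $\OM\A$: the induced modules and the completely bounded module maps;
\item $\OM\A_1$: the isometrically induced modules and the completely contractive module maps.
\end{itemize}

If $\A$ has a left c.a.i.\ $(e_t)$ and $V$ is nondegenerate, then the maps $v\mapsto e_t\otimes v$ invert $\mu_V$ asymptotically. So for an algebra with c.a.i.\ the objects of $\OM\A_1$ are exactly the operator modules of \cite{B2}. Every induced module $V$ is isomorphic to one of these, namely $\A\otimes_{h\A}V$, so $\OM\A$ is equivalent to the category of that name in \cite{B2}. The same argument and its mirror image show that an algebra with a left or a right c.a.i.\ is self-induced.

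\begin{definition}\label{def}
The algebras $\A$ and $\B$ are \emph{c.b.\ Morita equivalent} if there are an $\A$-$\B$-bimodule $X$ and a $\B$-$\A$-bimodule $Y$, each induced on both sides, with completely isomorphic bimodule identifications $X\otimes_{h\B}Y\cong\A$ and $Y\otimes_{h\A}X\cong\B$. They are \emph{strongly Morita equivalent} if $X$ and $Y$ can be chosen isometrically induced on both sides, with completely isometric identifications. We call $X$ and $Y$ c.b.\ (respectively, strong) equivalence bimodules.
\end{definition}

For algebras with c.a.i.\ this is the strong Morita equivalence of \cite{BMP,B2}. We write $E^{\op}$ for the operator space $E$ with the transposed matrix norms, and $\bar E$ for its complex conjugate. The functor $V\mapsto\bar V$ is a conjugate linear equivalence from $\A$-modules to $\bar\A$-modules. A functor on $\OM\A_1$ is called linear if it preserves absolutely convex combinations of morphisms.

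\begin{theorem}\label{main1}
Let $\A$ and $\B$ be nonzero self-induced operator algebras, and let $F:\OM\A_1\to\OM\B_1$ be any equivalence of categories. Then $F$ is either linear or conjugate linear. If $F$ is linear, then $\A$ and $\B$ are strongly Morita equivalent, and exactly one of the following holds.
\begin{enumerate}
\item $Y=F(\A)$ is a strong equivalence bimodule, and $F(V)\cong Y\otimes_{h\A}V$.
\item $\A$ and $\B$ are strongly Morita equivalent to $\CC$, and
$$F(V)\cong S\otimes_h(S'\otimes_{h\A}V)^{\op}$$
for strong equivalence bimodules ${}_\B S_\CC$ and ${}_\CC S'_\A$.
\end{enumerate}
These isomorphisms are natural and completely isometric. If $F$ is conjugate linear, the same holds with $\bar\A$ and $\bar V$ in place of $\A$ and $V$ in the Morita equivalences and tensor products.
\end{theorem}

\begin{corollary}\label{cor}
Two self-induced operator algebras $\A$ and $\B$ are strongly Morita equivalent if and only if $\OM\A_1$ and $\OM\B_1$ are linearly equivalent. These categories are equivalent if and only if $\B$ is strongly Morita equivalent to $\A$ or to $\bar\A$. The same is true for right modules.
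\end{corollary}

The functors in case (2) are not completely bounded on spaces of morphisms, so Theorem \ref{main1} contains the Morita theorem of \cite{B2}. It also shows that contractive functors suffice there for strong Morita equivalence. Our second theorem keeps the completely bounded morphisms of \cite{B2}, and again assumes nothing about the functor.

\begin{theorem}\label{main2}
Let $\A$ and $\B$ be boundedly self-induced operator algebras, and let $F:\OM\A\to\OM\B$ be any equivalence of categories.
\begin{enumerate}
\item $\A$ is a direct sum of closed ideals $\A_+\oplus\A_-$ such that $F$ is linear on $\A_+$-modules and conjugate linear on $\A_-$-modules. Thus $F$ becomes linear when $\A_-$ is replaced by its conjugate.
\item If $F$ is linear, there are decompositions into closed ideals $\A=\A_1\oplus\A_2$ and $\B=\B_1\oplus\B_2$ for which $F$ is the direct sum of equivalences $F_k:\OM{\A_k}\to\OM{\B_k}$ with
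$$F_1(V)\cong Y\otimes_{h\A_1}V,\qquad F_2(V)\cong S\otimes_{h\Lambda}(S'\otimes_{h\A_2}V)^{\op}.$$
Here $\Lambda$ is a finite dimensional unital algebra, possibly zero, and $Y,S,S'$ are c.b.\ equivalence bimodules.
\end{enumerate}
In particular, $\OM\A$ and $\OM\B$ are linearly equivalent if and only if $\A$ and $\B$ are c.b.\ Morita equivalent.
\end{theorem}

Examples in \S6 show that the conjugate cannot be omitted from Corollary \ref{cor}, and that `c.b.' cannot be replaced by `strongly' in Theorem \ref{main2}.

In \S3 we treat equivalences which preserve the norms of rows of morphisms. This already gives a short proof of the Morita theorem of \cite{B2}, without C$^*$-dilations. In \S4 we split an arbitrary equivalence into a part which preserves rows and a part which exchanges rows with columns. The model for this is the classification of Hilbertian injective operator spaces (see \cite{Ro,PS}). In \S5 we show that the second part exists only over essentially finite dimensional algebras.

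We write $R$ and $C$ for the row and column spaces on $\ell^2$, and $R(V)=V\otimes_hR$. Coordinate inclusions and projections are written $\iota_i$ and $\pi_i$. The operator space of completely bounded module maps from $U$ to $V$ is $\Hom(U,V)$, and $r_v\in\Hom(\A,V)$ is the map $a\mapsto av$. Composition is jointly completely contractive. A \emph{complete surjection} is a surjection which induces a complete isomorphism on the quotient by its kernel. This property is stable under small perturbations in the completely bounded norm, and it can be checked using approximate preimages of bounded norm.

We use the following standard facts without comment \cite{BLM,B3}.
\begin{itemize}
\item The product $\otimes_h$ is associative, injective and projective, and $f\mapsto\id\otimes f$ is completely contractive. We have $C_n\otimes_hE=C_n(E)$ and $E\otimes_hR_n=R_n(E)$. If the first factor is a row space, or the second is a column space, then $\otimes_h$ is the operator space projective tensor product $\ptp$. Hence $CB(E\otimes_hC_n,W)=R_n(CB(E,W))$.
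\item The Haagerup product of two row (column) spaces is the row (column) space on their Hilbert tensor product. The completely bounded norm is the operator norm for maps between row spaces. It is the Hilbert--Schmidt norm $\|\cdot\|_2$ for maps between a row and a column space.
\item A complete contraction $E_1\otimes_hE_2\to B(H,H')$ is a product $\Phi(e_1)\Psi(e_2)$ of complete contractions into spaces of Hilbert space operators. If $E_1$ is a unital operator algebra, one may take $\Phi=S\pi(\cdot)$, with $S$ a contraction and $\pi$ a unital completely contractive representation.
\item Every operator space is a complete quotient of a \emph{free} space $E$, that is, an $\ell^1$-sum of spaces $M_k^*$. For such $E$, the space $CB(E,W)$ is the $\ell^\infty$-sum of the corresponding spaces $M_k(W)$.
\end{itemize}

\section{First properties of equivalences}

We refer to the hypotheses of Theorems \ref{main1} and \ref{main2} as the \emph{isometric} and \emph{isomorphic} settings. We write $G$ for an inverse of $F$, and suppress the natural isomorphisms $FG\cong\id$ and $GF\cong\id$. The letter $K$ denotes a constant which may change from line to line. It may depend on the modules involved, but never on the size of a matrix.

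Lemmas \ref{objects} and \ref{context}, all of \S3, and Lemmas \ref{trans}--\ref{estimate} are written for the isomorphic setting. Their statements and proofs hold in the isometric setting with $K=1$, with isometrically induced modules, and with complete contractions, complete quotient maps and complete isometries in place of completely bounded maps, complete surjections and complete isomorphisms.

It will be useful to allow an `algebra' to be any operator space $\A$ with an associative product which is completely bounded on $\A\otimes_h\A$. A representation on Hilbert space is needed only for Lemmas \ref{hilb}(2) and \ref{reduce}.

\begin{lemma}\label{objects}
Let $U$ and $V$ be induced modules.
\begin{enumerate}
\item $V\otimes_hE$ is induced for each operator space $E$, and $\A\otimes_{h\A}M$ is induced for each module $M$. Composition with $\mu_M$ is a complete isomorphism $\Hom(U,\A\otimes_{h\A}M)\to\Hom(U,M)$.
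\item For a closed submodule $N\subset V$, the quotient $V/N$ is induced if and only if $\A N$ spans a dense subspace of $N$. The cokernels in the category are exactly the complete surjections.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertions follow from associativity. The inverse of composition with $\mu_M$ is $f\mapsto(\id\otimes f)\mu_U^{-1}$. For (2), projectivity gives $\A\otimes_{h\A}(V/N)\cong V/\overline{\A N}$. It follows that the cokernel of a morphism is the quotient by the closure of its range. It also follows that a complete surjection defined on $V$, with kernel $N$, is the cokernel of $\A\otimes_hN\to V$.
\end{proof}

Thus equivalences preserve complete surjections, and in the isometric setting they preserve complete quotient maps.

\begin{lemma}\label{real}
In the isomorphic setting, $F$ is real linear and bounded on each space $\Hom(U,V)$. In the isometric setting, $F$ extends to a functor on all completely bounded module maps, which is a surjective real linear isometry on each $\Hom(U,V)$.
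\end{lemma}

\begin{proof}
An equivalence of additive categories is additive. Given $f_k$ in the unit ball of $\Hom(U,V)$, put $f=\sum2^{-k}\iota_kf_k\pi_k:U\otimes_hC\to V\otimes_hC$. Then $\|Ff_k\|\le c_k\|Ff\|$, where $c_k=2^k\|F\pi_k\|\|F\iota_k\|$ does not depend on the sequence. If $F$ were unbounded on the ball, we could contradict this by choosing $\|Ff_k\|>kc_k$. A bounded additive map is real linear.

In the isometric setting, $\A\otimes_{h\A}(V\oplus_\infty V)$ is the categorical product of $V$ with itself. Its projections $p_1,p_2$ separate points. Hence $i_1=(\id,0)$ and $i_2=(0,\id)$ satisfy $i_1p_1+i_2p_2=\id$. Since $F$ preserves products and zero morphisms, the images of these four maps satisfy the same identity. Therefore
$$F(\tfrac12(p_1+p_2))=F(\tfrac12\id_V)(Fp_1+Fp_2).$$
Composing with $F((f,g))$ gives $F(\frac12(f+g))=F(\frac12\id_V)(Ff+Fg)$. The case $f=g=\id$ shows that $F(\frac12\id_V)=\frac12\id$. So $F$ preserves midpoints and zero, and $Ff=2^kF(2^{-k}f)$ defines an additive extension. It maps unit balls bijectively onto unit balls, so it is real linear and isometric.
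\end{proof}

The isometric setting is therefore a special case of the isomorphic one.

A \emph{natural idempotent} is an idempotent endomorphism $p=(p_V)$ of the identity functor. Naturality with respect to $r_v$ gives $p_V(av)=p_\A(a)v$. So $p_\A$ is a bimodule projection, and it splits $\A$ into two closed ideals. These are boundedly self-induced, and $\OM\A$ is the product of their module categories. The functor $F$ carries $p$ to a natural idempotent for $\B$, and decomposes accordingly.

For example, define $J_V$ by $F(J_V)=i\,\id$. Then $J$ is natural and $J^2=-1$, so
\begin{equation}\label{q}
q=\tfrac12(1-iJ)
\end{equation}
is a natural idempotent. The functor $F$ is linear on $q\Hom(U,V)$ and conjugate linear on $(1-q)\Hom(U,V)$. This proves Theorem \ref{main2}(1).

The next lemma is the usual argument for surjective Morita contexts.

\begin{lemma}\label{context}
Let $P$ and $Q$ be induced left and right $\A$-modules, and let $(\cdot,\cdot):P\otimes_hQ\to\A$ be a completely surjective bimodule map. Give $\A'=Q\otimes_{h\A}P$ the product $(q\otimes p)(q'\otimes p')=q\otimes(p,q')p'$. Then $\A'$ is induced over itself, and $P,Q$ are equivalence bimodules between $\A$ and $\A'$.
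\end{lemma}

\begin{proof}
Let $\A'$ act by $p(q\otimes p')=(p,q)p'$ and $(q\otimes p)q'=q(p,q')$. The pairing induces a complete surjection $\theta:P\otimes_{h\A'}Q\to\A$ with $\theta(m)m'=m\theta(m')$. So $\A\ker\theta=0$, and $\ker\theta=0$ by Lemma \ref{objects}(2). The remaining assertions follow by associativity.
\end{proof}

\section{Row preserving equivalences}

We say that $F$ is \emph{row preserving} if for each pair $U,V$ there is a $K$ with
$$K^{-1}\|[z_1,\dots,z_n]\|\le\|[Fz_1,\dots,Fz_n]\|\le K\|[z_1,\dots,z_n]\|$$
for all $n$ and all $z_i\in\Hom(U,V)$. We say that $F$ is \emph{transposing} if, in the same sense, the row norm of $(Fz_i)$ is equivalent to the column norm of $(z_i)$, and the column norm of $(Fz_i)$ is equivalent to the row norm of $(z_i)$. Rows and columns are never equivalent on all morphism spaces of a nonzero algebra: the maps $\iota_1,\dots,\iota_n:\A\to\A\otimes_hC$ have row norm $1$ and column norm $\sqrt n$.

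If $X,Y$ are equivalence bimodules, then by associativity $Y\otimes_{h\A}-$ and $X\otimes_{h\B}-$ are mutually inverse equivalences. They are complete isomorphisms on spaces of morphisms, so they are row preserving. We now prove the converse.

\begin{theorem}\label{EW}
Let $F$ be linear and row preserving. Then $Y=F(\A)$ and $X=G(\B)$ are equivalence bimodules, $F\cong Y\otimes_{h\A}-$, and $G\cong X\otimes_{h\B}-$.
\end{theorem}

\begin{proof}
For $z\in M_n(\Hom(V,W))$, let $|z|$ be the completely bounded norm of
$$R_n(V)\to R_n(W),\qquad(v_i)_i\mapsto\Big(\sum_iz_{il}v_i\Big)_l.$$
We first compare $|z|$ with $|Fz|$, by the method of \cite[Lemma 2.3]{B1}. The maps $\pi_i:R(FV)\to FV$, $i\le n$, form a row of norm at most one. So the $G\pi_i$ form a row of norm at most $K$, and the row $(\sum_iz_{il}G\pi_i)_l$ has norm at most $K|z|$. Its image under $F$ has norm $|Fz|$. Hence $|Fz|\le K|z|$, and by symmetry $|z|\le K|Fz|$.

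Now let $E$ be an operator space. By the definition of the Haagerup norm, a morphism $V\otimes_hE\to W$ is the same as a linear map $u:E\to\Hom(V,W)$ for which
$$\sup\{\,|[u(e_{il})]|:\ n\ge1,\ e\in M_n(E),\ \|e\|\le1\,\}$$
is finite, and this supremum is its norm. So $u\mapsto F\circ u$ is a bijection from $\Hom(V\otimes_hE,W)$ onto $\Hom(FV\otimes_hE,FW)$, natural in $W$. Yoneda's lemma gives a complete isomorphism
\begin{equation}\label{tensor}
FV\otimes_hE\cong F(V\otimes_hE),\qquad y\otimes e\mapsto F(\cdot\otimes e)(y).
\end{equation}

The rest is the Eilenberg--Watts argument (compare \cite[\S5]{Me}). Put $ya=F(r_a)(y)$ for $y\in Y$. By \eqref{tensor} this action is the image under $F$ of the product of $\A$, so it is completely bounded. An induced module $V$ is the cokernel of
$$\A\otimes_h\A\otimes_hV\to\A\otimes_hV,\qquad a\otimes a'\otimes v\mapsto\tfrac12(aa'\otimes v-a\otimes a'v).$$
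By \eqref{tensor}, $F$ takes this to the same map with $Y$ as first factor. Since $F$ preserves cokernels, $y\otimes v\mapsto F(r_v)(y)$ is a natural complete isomorphism $Y\otimes_{h\A}V\to FV$. The case $V=\A$ shows that $Y$ is induced on the right. The same applies to $G$. Finally $\A\cong GF(\A)\cong X\otimes_{h\B}Y$, and this is a bimodule map by naturality with respect to the maps $r_a$. Similarly $\B\cong Y\otimes_{h\A}X$.
\end{proof}

\section{The splitting of an equivalence}

In this section $F$ is an arbitrary equivalence. For an object $U$ put $\tilde U=G(FU\otimes_hC)$. Write $\iota_i:U\to\tilde U$ and $\pi_i:\tilde U\to U$ for the images of the coordinate maps. If $Z=\Hom(U,V)$, let $Z_n$ be $Z\otimes\CC^n$ with the operator space structure given by the embedding
$$(z_1,\dots,z_n)\mapsto\sum z_i\pi_i\in\Hom(\tilde U,V).$$
Lemma \ref{real} gives the following, with $K=1$ in the isometric setting.
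\begin{itemize}
\item The norm of $(z_i)$ in $Z_n$ is $K$-equivalent to $\|[Fz_1,\dots,Fz_n]\|$.
\item A real $n\times n$ matrix $m$ acts on $Z_n$ with completely bounded norm at most $K\|m\|$.
\item The coordinate maps between $Z$ and $Z_n$ have completely bounded norm at most $K$.
\end{itemize}

Given $f:U'\to U$ and $g:V\to V'$, we call $\theta(z)=gzf$ a \emph{composition map} from $Z$ to $Z'=\Hom(U',V')$. The maps $\theta\otimes\id:Z_n\to Z'_n$ are uniformly completely bounded, since they are given by composition with $g$ and $\tilde f=G(Ff\otimes\id_C)$.

\begin{lemma}\label{inj}
For each $U,V$ there are a complete surjection $f:U'\to U$ and a completely isomorphic embedding $g:V\to V'$ with the following property. If $j(z)=gzf$, then the maps $j\otimes\id:Z_n\to Z'_n$ are uniformly completely bounded below, and they factor through an injective operator space with constant $K$ independent of $n$. In the isometric setting they are complete isometries, and any $K>1$ will do.
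\end{lemma}

\begin{proof}
Choose complete quotient maps $E\to FU$ and $D\to\tilde U$ with $E$ and $D$ free. They give completely surjective morphisms $f_0:\B\otimes_hE\to FU$ and $\tau:\A\otimes_hD\to\tilde U$. Put $U'=G(\B\otimes_hE)$ and $f=Gf_0$. Next embed the operator space $V$ in some $B(H)$, let $N$ be the kernel of $\A\otimes_hV\to V$, and put $V'=(\A\otimes_hB(H))/N$. This is an object by Lemma \ref{objects}. Since $\otimes_h$ is injective, $V\cong(\A\otimes_hV)/N$ embeds in $V'$; call this embedding $g$. The map $\tilde f$ is a complete surjection, which gives the lower bound.

The map $F\tau$ is a complete surjection onto $FU\otimes_hC$. Since $CB(E\otimes_hC_n,W)$ is an $\ell^\infty$-sum of spaces $R_n(M_k(W))$, the map $E\otimes_hC_n\to FU\otimes_hC$ lifts through $F\tau$ with a bound independent of $n$. Extend the lifting to a module map on $\B\otimes_hE\otimes_hC_n$, precede it by the projection $C\to C_n$, and apply $G$. We get uniformly bounded morphisms $\lambda_n:\tilde U'\to\A\otimes_hD$ with
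$$\lambda_n=\lambda_nP_n,\qquad\tau\lambda_n=\tilde fP_n,\qquad\text{where }P_n=\sum_{i\le n}\iota_i\pi_i.$$
The space $CB(D,B(H))$ is injective. Map $Z_n$ into it by composing with $D\to\tilde U$. Map it into $Z_n'$ by sending $u$ to $(\id_\A\otimes u)\lambda_n$ followed by the quotient map onto $V'$. The composite takes $z$ to $gz\tau\lambda_n=gz\tilde f$, as required. In the isometric setting every map here is completely contractive except the lifting, whose norm may be taken as close to $1$ as we wish.
\end{proof}

We need two probabilistic facts about independent random signs $\varepsilon_s$. The first is the dual form of the noncommutative Khintchine inequality of Lust-Piquard and Pisier \cite{LPP} (see also \cite{HM}). For finitely many $x_s\in B(H)$ there is a $B(H)$-valued function $h$ of the signs with $\EE(\varepsilon_sh)=x_s$ and
$$\|h\|_\infty\le c\max\Big\{\Big\|\sum x_sx_s^*\Big\|^{1/2},\Big\|\sum x_s^*x_s\Big\|^{1/2}\Big\},$$
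where $c$ is absolute. By projecting, the same holds in any injective operator space. The second is that an $n\times n$ matrix $\varepsilon$ of independent signs satisfies $\EE\|\varepsilon\|^2\le cn$ \cite[\S4.4]{Ve}.

For a linear map $T:Z\to Z'$ between spaces of morphisms, let $\|T\|_{r,n}$ be the larger of the completely bounded norms of
$$T\otimes\id:Z_n\to R_n(Z')\qquad\text{and}\qquad T\otimes\id:R_n(Z)\to Z'_n.$$
Define $\|T\|_{c,n}$ in the same way with $C_n$. These norms increase with $n$. We say that $T$ has \emph{row type} if $\sup_n\|T\|_{r,n}<\infty$, and \emph{column type} if $\sup_n\|T\|_{c,n}<\infty$. Each type is preserved by composing with composition maps. The identity between $R_n$ and $C_n$ has completely bounded norm $\sqrt n$ in each direction, so
\begin{equation}\label{orth}
\sqrt n\,\|ST\|\le\|S\|_{c,n}\|T\|_{r,n},\qquad\sqrt n\,\|ST\|\le\|S\|_{r,n}\|T\|_{c,n}.
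\end{equation}

\begin{theorem}\label{split}
There is a natural idempotent $p$ such that, on every space $\Hom(U,V)$, the map $p$ has row type and $1-p$ has column type.
\end{theorem}

\begin{proof}
\emph{Step 1: an approximate splitting.} Put $L_n=R_n(Z_n)$ and $L_n'=C_n(Z_n)$. Let $\alpha_n:Z\to L_n$ and $\beta_n:Z\to L'_n$ take $y$ to the row and the column with entries $n^{-1/2}y\otimes e_i$. These maps are uniformly completely bounded. Let
$$\Delta_n=(\alpha_n\otimes\id,\beta_n\otimes\id):Z_n\to R_n(L_n)\oplus_\infty C_n(L'_n).$$
Write $e_{il}$ for the matrix units acting on $\CC^n$. For $z\in M_k(Z_n)$, the norm of $\Delta_nz$ is $n^{-1/2}$ times the larger of the row and column norms of the family $(e_{il}z)_{i,l}$. Representing $Z_n$ on a Hilbert space, we have
$$\Big\|\sum_{i,l}(e_{il}z)(e_{il}z)^*\Big\|=\|\EE(\varepsilon z)(\varepsilon z)^*\|\le Kn\|z\|^2,$$
and similarly for columns. So $\|\Delta_n\|_{cb}\le K$.

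Write $j\otimes\id=Q_nJ_n$ as in Lemma \ref{inj}, and choose $h$ for the family $J_n(e_{il}z)$ by the Khintchine inequality. Then
$$(j\otimes\id)z=\frac1n\sum_{i,l}e_{li}Q_nJ_n(e_{il}z)=\frac1n\,\EE(\varepsilon^tQ_nh),$$
and so $\|(j\otimes\id)z\|\le K\|\Delta_nz\|$.

Apply Lemma \ref{inj} again, to get $j_1:Z'\to Z''$. By injectivity, the map $\Delta_nz\mapsto(j_1j\otimes\id)z$ extends to
$$\Theta_n:R_n(L_n)\oplus_\infty C_n(L_n')\to Z_n'',\qquad\|\Theta_n\|_{cb}\le K.$$
After averaging, $\Theta_n$ commutes with the signed permutation matrices. These span $M_n$, so $\Theta_n=(\sigma_n,\sigma_n')\otimes\id$ for uniformly completely bounded maps $\sigma_n:L_n\to Z''$ and $\sigma'_n:L_n'\to Z''$. Put $T_n=\sigma_n\alpha_n$ and $S_n=\sigma'_n\beta_n$. The bounds on $\Delta_n$ and $\sigma_n$ control $T_n\otimes\id:Z_n\to R_n(Z'')$. The bounds on $\alpha_n$ and $\Theta_n$ control $T_n\otimes\id:R_n(Z)\to Z_n''$. The same applies to $S_n$ with columns. Renaming $j_1j$ as $j:Z\to Z'$, we have
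$$j=T_n+S_n,\qquad\|T_n\|_{r,n}\le K,\qquad\|S_n\|_{c,n}\le K.$$

\emph{Step 2: passing to the limit.} Let $j'=T'_n+S_n'$ be such a decomposition for $Z'$. For $m\ge n$, \eqref{orth} gives
$$j'(T_n-T_m)=T'_n(S_m-S_n)+S'_n(T_n-T_m)=O(n^{-1/2}).$$
Since $j'$ is bounded below, $T_n$ converges in norm. Hence $j=T+S$, with $T$ of row type and $S$ of column type. By \eqref{orth}, a product of maps of opposite types is zero. A map which has both types is then zero, because it is annihilated by the map $j$ belonging to its target.

We still have $j(z)=gzf$, with $f$ a complete surjection and $g$ an embedding. So $j(Z)$ is the intersection of the kernels of two composition maps, namely composition with $\A\otimes_h\ker f\to U'$ and with $V'\to V'/g(V)$. If $\theta$ is either of these, then $\theta T=-\theta S$ has both types, and vanishes. Thus $T=jp$ for a linear map $p:Z\to Z$. By the lower bounds in Lemma \ref{inj}, $p$ has row type and $1-p$ has column type.

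For any composition map $\theta$ we now have $(1-p)\theta p=0=p\theta(1-p)$. So $p$ is idempotent and commutes with composition maps. It is therefore composition with the natural idempotent $p_V=p(\id_V)$.
\end{proof}

In the isometric setting the splitting is trivial and the constants are $1$. We first give a criterion for triviality.

\begin{lemma}\label{trivial}
In the isometric setting, let $p$ be a natural idempotent with $\|z\|=\|[pz,(1-p)z]\|$ for every morphism $z$. Then $p=0$ or $p=1$.
\end{lemma}

\begin{proof}
Otherwise $V=\A$ contains unit vectors $v=pv$ and $w=(1-p)w$. The hypothesis implies that $2p-1$ is completely contractive on every object. Hence so is
$$\delta=\tfrac12\big(\id+(2p-1)(\iota_1\pi_1-\iota_2\pi_2)\big):[v_1,v_2]\mapsto[pv_1,(1-p)v_2]$$
on $R_2(V)$. Define $z:R_2(V)\to V\otimes_hC_2$ by $z[v_1,v_2]=pv_1\otimes e_1+(1-p)v_2\otimes e_2$. As a map into $V\otimes_hC_2\otimes_hR_2=V\otimes_hM_2$, the row $[pz,(1-p)z]$ is $(\id\otimes d)\delta$, where $d:R_2\to M_2$ is the complete contraction $e_i\mapsto e_{ii}$. So $\|z\|\le1$.

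Apply $z$ to $\operatorname{diag}(v,w)\in C_2(R_2(V))$, which has norm one. The result is $v'\otimes e_1+w'\otimes e_2\in C_2(V)\otimes_hC_2$, where $v'=(v,0)^t$ and $w'=(0,w)^t$. Its pairing with a row of norming functionals for $v'$ and $w'$ is $2$, and that row has norm at most $\sqrt2$. So $\|z\|\ge\sqrt2$, a contradiction.
\end{proof}

Recall that the injective envelope $I(E)$ of an operator space is a ternary ring of operators. Surjective complete isometries of $E$ extend uniquely to ternary automorphisms of $I(E)$, and these preserve the numbers $\|xy^*\|$ and $\|y^*x\|$. A complete contraction on $I(E)$ which is completely isometric on $E$ is completely isometric. (See \cite[\S\S4.2, 4.4, 8.3]{BLM}.)

\begin{theorem}\label{rigid}
In the isometric setting, $F$ is either row preserving or transposing, with $K=1$. It is also either linear or conjugate linear.
\end{theorem}

\begin{proof}
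Fix $Z$, let $p$ be as in Theorem \ref{split}, and write $x^i=x\otimes e_i\in Z_n$ for $x\in Z$. The orthogonal group acts on $I(Z_n)$ by ternary automorphisms. By Lemma \ref{inj} and a weak$^*$ limit, $j\otimes\id$ extends to a complete contraction
$$I(Z_n)\to(Z'_n)^{**}=(Z')^{**}\otimes\CC^n.$$
After averaging, it commutes with signed permutations. It is completely isometric on $Z_n$, hence injective. It follows that an element of $I(Z_n)$ which is fixed by the sign changes in coordinates $2,\dots,n$ is also fixed by the permutations of these coordinates.

Consequently $x^1(y^l)^*y^l$ is the same for all $l\ge2$. Let $y\in pZ$. The column $(y^l)_l$ has norm at most $K\|y\|$, since $p$ has row type. Summing over $l$ gives $x^1(y^2)^*y^2=O(1/n)$. Hence $x^i(y^l)^*=O(n^{-1/2})$ for $i\ne l$. By a rotation, $(x^1+x^i)(y^1-y^i)^*$ satisfies the same estimate. So, uniformly in $i$ and $l$,
\begin{equation}\label{gram}
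x^i(y^l)^*=\delta_{il}\,x^1(y^1)^*+O(n^{-1/2})\qquad(x\in Z,\ y\in pZ).
\end{equation}
For fixed $y_1,\dots,y_m\in pZ$ this gives
$$\|[Fy_1,\dots,Fy_m]\|^2=\Big\|\sum_{i,l}y_i^i(y_l^l)^*\Big\|=\|[y_1,\dots,y_m]\|^2+O(n^{-1/2}).$$
Letting $n\to\infty$, we see that $F$ preserves row norms on $pZ$. The adjoint argument shows that on $(1-p)Z$ the row norm of $(Fy_i)$ is the column norm of $(y_i)$.

Now let $x\in(1-p)Z$ and $y\in pZ$. The row $(x^i)_i$ has norm at most $K\|x\|$, so $\sum_ix^i(y^i)^*=O(n^{1/2})$. By \eqref{gram}, $x^1(y^1)^*=O(n^{-1/2})$. Expanding $(x^1+y^1)(x^1+y^1)^*$ gives $\|x+y\|=\|[y,x]\|$. By Lemma \ref{trivial}, $p=1$ or $p=0$. In the first case $F$ is row preserving. In the second case $G$ cannot be row preserving, since rows and columns are inequivalent. Applying the above to $G$ then shows that $F$ is transposing.

In both cases $\|[z_1,z_2]\|$ is the row or the column norm of $(Fz_1,Fz_2)$. So it is unchanged when the latter pair is multiplied by the symmetric unitary
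$$u=\frac12\begin{pmatrix}1+i&1-i\\1-i&1+i\end{pmatrix}.$$
With $q$ as in \eqref{q}, this operation multiplies $(z_1,z_2)$ by $u$ on $qZ$ and by $\bar u$ on $(1-q)Z$. Follow it by multiplication by $\bar u$. Since $\bar uu=1$ and $\bar u^2$ exchanges the coordinates, we obtain an isometry of $R_2(Z)$ taking $[z,0]$ to $[qz,(1-q)z]$. By Lemma \ref{trivial}, $q=0$ or $q=1$.
\end{proof}

\section{Transposing equivalences}

Throughout this section $F$ is linear and transposing, and $\A\ne0$.

\begin{lemma}\label{trans}
$F:\Hom(U,V)\to\Hom(FU,FV)^{\op}$ is a complete isomorphism.
\end{lemma}

\begin{proof}
The rows $z_i:U\to R(V)$ of a matrix $z$ over $\Hom(U,V)$ form a column of norm $\|z\|$. The maps $\pi_l:R(V)\to V$ form a row of norm at most one. So $(Fz_i)$ is a row of norm at most $K\|z\|$, and $(F\pi_l)$ is a column of norm at most $K$. Hence the matrix with $(l,i)$ entry $F\pi_lFz_i=Fz_{il}$ has norm at most $K\|z\|$. The same applies to $G$.
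\end{proof}

Given a morphism $\gamma:V_0\to V_1$, consider the bilinear map $(g,h)\mapsto h\gamma g$. We call $\gamma$ a \emph{row morphism} if, for all objects $U,W$, this map is completely bounded on $\Hom(U,V_0)\otimes_h\Hom(V_1,W)$. We call it a \emph{column morphism} if the map is completely bounded on $\Hom(V_1,W)\otimes_h\Hom(U,V_0)$. A \emph{row} or \emph{column object} is one whose identity is such a morphism. By Lemma \ref{trans}, $F$ and $G$ exchange the two notions.

A morphism $\gamma$ is a row morphism exactly when $v\otimes h\mapsto h\gamma(v)$ is completely bounded on $V_0\otimes_h\Hom(V_1,W)$ for each $W$. For necessity, take $U=R(V_0)$ and the row $(\pi_i)$. For sufficiency, evaluate at a matrix over $U$. If $P$ is a row object, then so is $R(P)$, because the maps $\iota_i:P\to R(P)$ form a column of norm at most one.

\begin{lemma}\label{factor}
Let $u:P\otimes_hE\to V_0$ be a morphism, where $P$ is an object, and let $\gamma:V_0\to V_1$ be a column morphism. Then the map $E\to\Hom(P,V_1)$, $e\mapsto\gamma u(\cdot\otimes e)$, factors through a column Hilbert space by completely bounded maps. In particular, if $P$ is a row object and $N$ is a column object, then $\Hom(P,N)$ is completely isomorphic to a column Hilbert space.
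\end{lemma}

\begin{proof}
The map $u$ gives a bounded column of morphisms $P\otimes_hC\otimes_hE\to V_0$, one for each coordinate of $C$. Combine it with the row of maps $\iota_m:V_1\to V_1\otimes_hC$. Since $\gamma$ is a column morphism, the maps
$$\Gamma_s:P\otimes_hC_s(E)\to V_1\otimes_hC_s,\qquad p\otimes(x_m)\mapsto\sum_m\gamma u(p\otimes x_m)\otimes e_m,$$
have completely bounded norm at most $K$.

We claim that the form $(p\otimes\psi,e)\mapsto\psi(\gamma u(p\otimes e))$ is bounded on $(P\ptp V_1^*)\otimes_hE$. A row over $P\otimes V_1^*$ of norm less than one can be written $\alpha(p\otimes\psi)\beta$, with contractions $p\in M_r(P)$ and $\psi\in M_s(V_1^*)$ and contractive scalar matrices $\alpha,\beta$. Let $e$ be a contractive column over $E$. Then $\beta e\in C_r(C_s(E))$, and multiplying by $p$ gives a contractive element of $C_r(P\otimes_hC_s(E))$. Apply $\Gamma_s$, then $\psi$ viewed as a complete contraction $V_1\otimes_hC_s\to C_s$, and then $\alpha$. The result is the value of the form on our row and column. This proves the claim.

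So the map $E\to CB(P,V_1^{**})$ factors through a column Hilbert space. We may cut that space down to the closure of the image of $E$, which is mapped into $\Hom(P,V_1)$. For the last assertion take $E=\Hom(P,N)$, let $u$ be evaluation, and let $\gamma=\id$.
\end{proof}

\begin{lemma}\label{hilb}
\begin{enumerate}
\item If a module $H$ is a column Hilbert space, then $N=\A\otimes_{h\A}H$ is a column object.
\item If $\A$ is an operator algebra, every column morphism factors through a column object.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $C_n(H)=H\otimes_hC_n$, Lemma \ref{objects} gives $M_n(\Hom(U,N))\cong R_n(\Hom(U,N\otimes_hC_n))$, uniformly in $n$. Also $M_n(\Hom(N,W))=C_n(\Hom(N\otimes_hC_n,W))$. Under these identifications the matrix product becomes composition.

(2) Let $\gamma:V_0\to V_1$ be a column morphism. By Lemma \ref{factor}, $r_{\gamma v}=w(u_0v)$ for completely bounded maps $u_0:V_0\to H_0$ and $w:H_0\to\Hom(\A,V_1)$, with $H_0$ a column Hilbert space. Now $V_0\cong\A\otimes_{h\A}V_0$ is a module over the unital operator algebra $\A^1=\A+\CC I$. So we may write
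$$u_0(av)=S\pi(a)\alpha(v)\qquad(a\in\A^1,\ v\in V_0),$$
where $\pi$ is a unital completely contractive representation on a column Hilbert space, and $\alpha$ is a completely bounded map into that space. Let $H$ be the closed span of $\pi(\A^1)\alpha(V_0)$, modulo its submodule $\{\eta:S\pi(\A^1)\eta=0\}$. That submodule contains $\alpha(av)-\pi(a)\alpha(v)$. So $\alpha$ induces a module map $\dot\alpha:V_0\to H$ with dense range.

The map $a\otimes\eta\mapsto(wS\eta)(a)$ is completely bounded on $\A\ptp H=\A\otimes_hH$. It takes $a\otimes\dot\alpha(v)$ to $a\gamma(v)$, so it is balanced. Thus $\gamma$ factors through $\A\otimes_{h\A}H$.
\end{proof}

\begin{lemma}\label{reduce}
If $\A$ and $\B$ are operator algebras, each is Morita equivalent to an algebra which is a row object over itself.
\end{lemma}

\begin{proof}
Let $t$ be the block diagonal sum of all contractive square matrices over $\A$. Call its index set $I$ and its rows $t_\nu$. Let $\rho$ be right multiplication by $t$ on $V=\A\otimes_hR_I$. For $b=(b_\nu)\in V$ and $h\in\Hom(V,W)$ we have $h\rho(b)=\sum_\nu b_\nu h(t_\nu)$. Since $(t_\nu)$ is a contractive column over $V$, it follows that $\rho$ is a row morphism. Also the map
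$$V\otimes_hC_I\to\A,\qquad b\otimes c\mapsto\rho(b)c,$$
is a complete surjection. Indeed, a contractive matrix over $\A$ is a limit of products of a matrix of norm at most $K$ with a contractive matrix, and the latter is a corner of a block of $t$.

Apply Lemma \ref{hilb}(2) to $F\rho$. We find that $\rho$ factors through a row object $P$. So there is a complete surjection $P\otimes_hC_I\to\A$, and therefore the evaluation map $P\otimes_h\Hom(P,\A)\to\A$ is a complete surjection. Now use Lemma \ref{context} with $Q=\Hom(P,\A)\otimes_{h\A}\A$. The equivalence $Q\otimes_{h\A}-$ takes $P$ to $\A'$, so $\A'$ is a row object. The argument for $\B$ is the same.
\end{proof}

The two theorems of this section are invariant under Morita equivalence. So from now on we assume that $\A$ and $\B$ are row objects. Then $N=G(R(\B))$ is a column object. Since $R(R(\B))\cong R(\B)$ and $G$ is transposing, $\Hom(N,N)$ contains a bounded row $(s_l)$ and a bounded column $(s_l')$ with $s_k's_l=\delta_{kl}\,\id$. Put
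$$\X=\Hom(\A,N),\qquad\Y=\Hom(N,\A)\otimes_{h\A}\A.$$
An element $h\otimes a$ of $\Y$ determines the morphism $r_ah:N\to\A$. In the following triple products it is convenient to write morphisms to the right of their arguments. For $a\in\A$, $x,x'\in\X$ and $y\in\Y$, let
$$axy=y(x(a))\in\A,\qquad xyx'=x'\circ y\circ x\in\X,\qquad(h\otimes a)xy=h\otimes(axy)\in\Y.$$
These products are associative. We write
$$\beta_x(a\otimes y)=axy,\qquad m_x(y\otimes y')=yxy',\qquad T_{x,x'}(y)=xyx'.$$
Since $\A$ is a row object, $\beta_x:\A\otimes_h\Y\to\A$ and $m_x:\Y\otimes_h\Y\to\Y$ have completely bounded norm at most $K\|x\|$.

\begin{lemma}\label{single}
Up to complete isomorphism, $\X$ is a column Hilbert space and $\Y$ is a row Hilbert space. Each contractive matrix over $\A$ can be approximated arbitrarily well by matrix products $bxy$, where $x$ is a single element of the unit ball of $\X$, and $b$ and $y$ are matrices over $\A$ and $\Y$ with $\|b\|\|y\|\le K$.
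\end{lemma}

\begin{proof}
The assertion about $\X$ is Lemma \ref{factor}. That lemma also applies to $\Hom(R(\B),F\A)$, so $\Hom(N,\A)$ is a row Hilbert space. Its dual $H$ is a column Hilbert space and a left module, and
$$\Y^*\cong\Hom(\A,H)\cong\Hom(\A,\A\otimes_{h\A}H).$$
This is a column Hilbert space by Lemmas \ref{hilb}(1) and \ref{factor}.

Put $V=R(\A)$ and $E=\Hom(N,V)$. Let $M$ be the quotient of $\A\otimes_hE\otimes_h\X$ by the closed span of the elements
$$aa'\otimes h\otimes x-a\otimes h\otimes(x\circ r_{a'}).$$
It is an object by Lemma \ref{objects}. Since $N$ is a column object and $\A$ is a row object, $a\otimes h\otimes x\mapsto h(x(a))$ defines a morphism $\epsilon:M\to V$. Since $N$ is induced, the formula $\sigma(h)(av)=a\otimes h\otimes r_v$ defines a completely bounded map $\sigma:E\to\Hom(N,M)$. Clearly $\epsilon\circ\sigma(h)=h$.

By Lemma \ref{trans}, $Fh\mapsto F(\sigma h)$ is completely bounded from $\Hom(FN,FV)$ to $\Hom(FN,FM)$. As $FN$ is a row object, this gives a morphism
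$$FN\otimes_h\Hom(FN,FV)\to FM$$
whose composite with $F\epsilon$ is evaluation. Evaluation is a complete surjection, because $FN=R(\B)$ and $FV$ is induced. So $F\epsilon$ is a complete surjection, and hence so is $\epsilon$.

A contractive matrix $a\in M_n(\A)\subset C_n(V)$ is therefore approximated by columns $(\sum_{i,l}h_{il}(x_l(b_{ri})))_r$. Here $b$ and $h$ are matrices over $\A$ and $E$, $(x_l)$ is a column over $\X$, and the product of the three norms is at most $K$. Put $x=\sum_ls_l\circ x_l$ and $h_i=\sum_lh_{il}\circ s'_l$. Since $N$ is a column object, $\|x\|\le K\|(x_l)\|$, and the column $(h_i)$ has norm at most $K\|h\|$. Also $h_i\circ x=\sum_lh_{il}\circ x_l$. The first $n$ coordinates of the $h_i$ form a matrix over $\Hom(N,\A)$. This proves the assertion with $\Hom(N,\A)$ in place of $\Y$. To obtain $\Y$, first approximate $a$ by a product $a'a''$ with $\|a'\|\|a''\|\le K$, and apply the above to $a'$.
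\end{proof}

We now identify $\X$ and $\Y$ with Hilbert spaces. Then $m_x$ is an operator on the Hilbert tensor product $\Y\otimes\Y$. The map $T_{x,x'}$ is completely bounded from a row space to a column space, so
\begin{equation}\label{HS}
\|T_{x,x'}\|_2\le K\|x\|\|x'\|.
\end{equation}
For $\varphi\in\Y$ define $L_\varphi:\X\to(\Y\otimes\Y)^*$ by $L_\varphi(x)=\langle m_x(\cdot),\varphi\rangle$. Thus $\|L_\varphi\|\le K\|\varphi\|$.

\begin{lemma}\label{estimate}
\begin{enumerate}
\item For $\xi\in\X$ we have $\|\beta_\xi\|_{cb}\le K\|m_\xi\|$. If $m_\xi$ is a complete surjection, so is $\beta_\xi$.
\item Given a finite dimensional $\Y_0\subset\Y$ and $\eta>0$, there is an $x$ in the unit ball of $\X$ with $\|m_x^*\varphi\|\ge(1-\eta)K^{-1}\|\varphi\|$ on $\Y_0$.
\item Given $\eta>0$ and finitely many $\xi\in\X$ and $\varphi\in\Y$, there is an operator $T:\Y\to\X$ with $\|T\|_2\le K$ such that, for all of them,
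$$K^{-1}\|m_\xi^*\varphi\|-\eta\le\|L_\varphi Tm_\xi\|_2\le K\|m_\xi^*\varphi\|.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\beta_\xi(\beta_x\otimes\id)=\beta_x(\id\otimes m_\xi)$. For the first claim, apply Lemma \ref{single} to the matrix $a$ in a product $a\xi y$. For the second, approximate a matrix over $\A$ by $bxy$, and lift $y$ through $m_\xi$.

(2) An orthonormal basis of $\Y_0$ is a column of norm one over $\Y$. As $\Y$ is induced, this column is approximated by products $y'a$, with $a$ a contractive column over $\A$ and $\|y'\|\le K$. By Lemma \ref{single} it is approximated by products $(y'b)xy$. These are images under $m_x$ of columns over $\Y\otimes_h\Y$ of norm at most $K$. Such a column is an operator $\sigma:\Y_0\to\Y\otimes\Y$ with $\|\sigma\|\le K$. So we may arrange that $\|m_x\sigma-\id\|\le\eta$, and (2) follows.

(3) Take $T=T_{x,x}$. Computing the Hilbert--Schmidt norm of the four-linear form $\langle y_1xy_2\xi y_3xy_4,\varphi\rangle$ in two ways gives
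$$\|L_\varphi Tm_\xi\|_2=\|(m_x^*\otimes m_x^*)m_\xi^*\varphi\|.$$
The upper bound holds for every $x$ in the unit ball. For the lower bound, choose $\Y_0$ so that all the vectors $m_\xi^*\varphi$ lie close to $\Y_0\otimes\Y_0$, and choose $x$ by (2).
\end{proof}

We shall use Turovskii's theorem \cite{Tu}: a multiplicative semigroup of compact quasinilpotent operators on a complex Banach space of dimension greater than one has a nontrivial closed invariant subspace.

\begin{theorem}\label{finite}
$\A$ is c.b.\ Morita equivalent to a finite dimensional unital algebra.
\end{theorem}

\begin{proof}
\emph{Step 1: some $m_x$ is surjective.} Suppose not. Given $\xi_1,\dots,\xi_k\in\X$, put $x=\sum s_l\circ\xi_l$. Each $m_{\xi_l}$ equals $m_x$ preceded by a bounded operator, namely composition with $s_l'$ in the second variable. Since $m_x^*$ is not bounded below, there are unit vectors $\varphi$ for which all the $m_{\xi_l}^*\varphi$ are arbitrarily small.

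Fix $n$. By this remark and Lemma \ref{estimate}(2), we may choose in turn $\varphi_1,\xi_1,\dots,\varphi_n,\xi_n$ in the unit balls with
$$\|m_{\xi_l}^*\varphi_k\|\le1/n\quad(l<k),\qquad\|m_{\xi_k}^*\varphi_k\|\ge\delta,$$
where $\delta>0$ does not depend on $n$. Choose $T$ by Lemma \ref{estimate}(3). Define positive operators on $\Y$ by
$$D_k=m_{\xi_k}m_{\xi_k}^*,\qquad Q_k=T^*L_{\varphi_k}^*L_{\varphi_k}T\le KT^*T.$$
Then $\Tr(Q_kD_l)\le K/n^2$ for $l<k$, and $\Tr(Q_kD_k)\ge1/K$.

The function $\phi(t)=t/(1+t)$ is operator monotone. So the operators $S_k=\phi(D_1+\dots+D_k)$ increase, and
$$0\le S_k\le1,\qquad S_k\ge\phi(D_k)\ge D_k/K,\qquad S_{k-1}\le D_1+\dots+D_{k-1}.$$
With $S_0=0$, it follows that
$$1/K\le\Tr(Q_kS_k)\le K\Tr\big(T^*T(S_k-S_{k-1})\big)+K/n.$$
Summing over $k$ gives $n/K\le K\|T\|_2^2+K$. This is false for large $n$.

\emph{Step 2: finite generation.} Fix $x$ with $m_x$ surjective. It is a complete surjection, being a map between row spaces. By Lemma \ref{estimate}(1), so is
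$$\beta_x(\id\otimes m_x):\A\otimes_h\Y\otimes_h\Y\to\A,\qquad b\otimes y\otimes y'\mapsto b\,T_{x,x}(y)\,y'.$$
Since $\Y\otimes_h\Y=\Y\ptp\Y$, replacing $T_{x,x}$ by another operator $T$ changes this map by at most $K\|T_{x,x}-T\|_2$ in completely bounded norm. By \eqref{HS} we may therefore precede $T_{x,x}$ by a finite rank projection and keep complete surjectivity. So finitely many maps $b\otimes y'\mapsto bxy_lxy'$, with $y_l\in\Y$, are jointly completely surjective.

Perturb each $y_l$ to a finite sum of elements $yaa'$. Since $bx(yaa')xy'=(bxy)a(a'xy')$, we obtain $a_1,\dots,a_d\in\A$ such that
\begin{equation}\label{full}
(\A\otimes_h\A)^d\to\A,\qquad(b_l\otimes c_l)_l\mapsto\sum_lb_la_lc_l,
\end{equation}
is a complete surjection.

\emph{Step 3: idempotents.} For $a=bxy$ and $a'=b'x'y'$ we have $aca'=b\,T_{x,x'}(ycb')\,y'$. By \eqref{HS} and Lemma \ref{single}, the operator $c\mapsto aca'$ is thus compact on $\A$ for all $a,a'\in\A$.

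We claim that the idempotents generate $\A$ as a closed ideal. By \eqref{full} there is a $\delta>0$ such that $\max_l\operatorname{dist}(a_l,\mathcal I)\ge\delta$ for every proper closed ideal $\mathcal I$. So if the claim fails, Zorn's lemma gives a maximal proper closed ideal $\mathcal I$ containing all idempotents. The algebra $\mathcal D=\A/\mathcal I$ has no nontrivial closed ideals, and $\mathcal D^3$ spans a dense subspace. Hence the ideal $\{c:\mathcal Dc\mathcal D=0\}$ is zero, and $\mathcal Dc\mathcal D$ spans a dense subspace for each $c\ne0$.

The compact operators $c\mapsto aca'$ on $\mathcal D$ thus form a semigroup with no nontrivial closed invariant subspace. By Turovskii's theorem, or directly if $\dim\mathcal D=1$, one of them is not quasinilpotent. So the image of some $a\in\A$ has a spectral value $\lambda\ne0$. Multiplication by $a^2$ is compact on the closed algebra generated by $a$. Each character of that algebra is an eigenvector of the adjoint operator, so the nonzero spectral values of $a$ there are isolated. The Riesz idempotent at $\lambda$ lies in $\A$ and not in $\mathcal I$. This contradiction proves the claim.

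We may now perturb the $a_l$ in \eqref{full} into the algebraic ideal generated by finitely many idempotents $e_i$. Put $P=\bigoplus\A e_i$ and $Q=\bigoplus e_i\A$, with the pairing $(p,q)=\sum p_iq_i$. This is a complete surjection. By Lemma \ref{context}, $\A$ is c.b.\ Morita equivalent to the unital algebra $\Lambda=[e_i\A e_l]_{i,l}$. Each $e_i\A e_l$ is the range of a compact projection, so $\Lambda$ is finite dimensional.
\end{proof}

\begin{theorem}\label{scalar}
In the isometric setting, $\A$ is strongly Morita equivalent to $\CC$.
\end{theorem}

\begin{proof}
Here Lemma \ref{estimate} holds with $K=1$. We first show that if $\|m_\xi\|=1$, then $m_\xi$ is a coisometry. Let $\varphi$ be a unit vector, and let $\eta>0$ be small. Choose a unit vector $\varphi'$, and $\xi'$ in the unit ball of $\X$, such that $\|m_\xi^*\varphi'\|$ and $\|m_{\xi'}^*\varphi\|$ exceed $1-\eta$. Choose $T$ for these four elements by Lemma \ref{estimate}(3). Then $\|T\|_2\le1$, while $\|Tm_\xi\|_2$ and $\|L_\varphi T\|_2$ exceed $1-2\eta$. Left multiplication by $L_\varphi^*L_\varphi$ and right multiplication by $m_\xi m_\xi^*$ are commuting positive contractions on the Hilbert--Schmidt operators. Therefore
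$$\|m_\xi^*\varphi\|^2\ge\|L_\varphi Tm_\xi\|_2^2\ge\|Tm_\xi\|_2^2+\|L_\varphi T\|_2^2-\|T\|_2^2\ge2(1-2\eta)^2-1.$$
So $m_\xi^*$ is an isometry. By Lemma \ref{estimate}(1), every nonzero $\beta_\xi$ is a scalar multiple of a complete quotient map.

By the previous proof, $\A$ has an idempotent $e\ne0$, and $e\A e$ is finite dimensional. Let $0\ne z\in e\A e$. Since $eze\ne0$, Lemma \ref{single} gives elements with $(bxy)z(b'x'y')\ne0$. Put $\xi=x(yzb')x'$. Then $\beta_\xi\ne0$, so $\beta_\xi$ is surjective, and hence $\A z\A$ spans a dense subspace of $\A$. It follows that $e\A e$ is simple. Replacing $e$ by a smaller idempotent, we may assume that $e\A e=\CC e$.

Now take $z=e$ above, and rescale so that $\beta_\xi$ is a complete quotient map. We have
$$\beta_\xi(a\otimes y'')=u(a)v(y''),\qquad u(a)=(axy)e,\quad v(y'')=e(b'x'y'').$$
Surjectivity implies that $eu(\A)\ne0$, so $u(a_0)=e$ for some $a_0$. Thus $u:\A\to\A e$ has the completely bounded right inverse $a\mapsto aa_0$, and $\A/\ker u$ is completely isomorphic to $\A e$. Similarly $\Y/\ker v$ is completely isomorphic to $e\A$.

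By Lemma \ref{objects}(2), the quotients $P=\A/\ker u$ and $Q=\Y/\ker v$ have nondegenerate kernels, and so are isometrically induced. The map $\beta_\xi$ gives a complete quotient bimodule map $P\otimes_hQ\to\A$. By Lemma \ref{context}, $\A$ is strongly Morita equivalent to $Q\otimes_{h\A}P$. This algebra is self-induced, and it is one dimensional because $e\A\otimes_{h\A}\A e\cong e\A e$. Its identity $f$ satisfies $\|f\|^2=\|f\otimes f\|=\|f\|$, so it is $\CC$.
\end{proof}

\section{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{main1} and Corollary \ref{cor}]
By Theorem \ref{rigid}, $F$ is linear or conjugate linear. Composing with conjugation if necessary, we assume that it is linear. By the same theorem it is row preserving or transposing, and it cannot be both.

If $F$ is row preserving, Theorem \ref{EW} gives (1). If $F$ is transposing, Theorem \ref{scalar} gives an equivalence $S'\otimes_{h\A}-$ onto $\OM\CC_1$. Let $F_0$ be its inverse. The functor $E\mapsto E^{\op}$ is a transposing equivalence of $\OM\CC_1$, since $CB(E^{\op},E_1^{\op})=CB(E,E_1)^{\op}$. So $E\mapsto FF_0(E^{\op})$ is linear and row preserving. By Theorem \ref{EW} it is $S\otimes_h-$ for a strong equivalence bimodule $S$, which gives (2).

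The corollary follows, together with the converse noted at the start of \S3. For right modules, apply it to $\A^{\op}$ and $\B^{\op}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Part (1) was proved in \S2. Let $F$ be linear. Decompose $\A$, $\B$ and $F$ by the natural idempotent of Theorem \ref{split}. Then $F_1$ is row preserving, and Theorem \ref{EW} applies to it. Under $F_2$, the row norm of $(F_2z_i)$ is equivalent to the column norm of $(z_i)$. Apply Theorem \ref{split} to the inverse of $F_2$. On the row preserving summand of that functor, rows and columns of morphisms are equivalent, so the summand is zero. Hence $F_2$ is transposing.

If $\A_2\ne0$, Theorem \ref{finite} gives a c.b.\ Morita equivalence between $\A_2$ and a finite dimensional unital algebra $\Lambda$. An object of $\OM\Lambda$ is just an operator space with a unital action of $\Lambda$ by completely bounded maps. So $V\mapsto V^{\op}$ is a transposing equivalence of $\OM\Lambda$. We obtain the formula for $F_2$ as in the previous proof. In particular $\A_k$ and $\B_k$ are c.b.\ Morita equivalent for $k=1,2$, and hence so are $\A$ and $\B$. The converse was noted in \S3.
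\end{proof}

\medskip
\noindent{\bf Remarks.}
1) If $\A$ is commutative and unital, the natural endomorphisms of the identity functor of $\OM\A_1$ are the multiplications by elements of the unit ball of $\A$. So strongly Morita equivalent algebras of this kind are isometrically isomorphic. The span of $I$ and $e_{11}+e_{12}$ in $M_2$ is completely isomorphic to $\ell^\infty_2$ as an algebra, but it contains an idempotent of norm $\sqrt2$. These two algebras have linearly equivalent categories $OMOD$ and are not strongly Morita equivalent. So Theorem \ref{main2} cannot give strong Morita equivalence.

2) Let $g$ be a binary quartic form with distinct roots and non-real $j$-invariant. Let $\A$ be the quotient of $\CC[x,y]$ by $g$ and all monomials of degree five, represented faithfully and unitally on a finite dimensional Hilbert space. The associated graded algebra of $\A$ determines $g$ up to scalars and linear changes of variable. So $\A$ is not isomorphic to $\bar\A$, and by the first remark they are not strongly Morita equivalent. Their module categories are equivalent by conjugation. So the conjugate is needed in Corollary \ref{cor}.

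3) A self-induced algebra need not have an approximate identity on either side. An example is the span of $e_{11},e_{12},e_{31},e_{32}$ in $M_3$. It is $C_2\otimes_hR_2$ with the product given by a pairing of norm one, so it is self-induced by Lemma \ref{context}.

\end{document}
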